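\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\newtheorem{prb}[theor]{Problem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\e{\varepsilon}

\begin{document}

\begin{center}{\Large\sc Abel--Ruffini for the inverse eigenvalue problem}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
One can give an $n\times n$ matrix a prescribed generic spectrum by changing its diagonal in $n!$ ways. We compute the Galois group of these $n!$ solutions for every complex symmetric matrix with a connected graph. It is an explicit subgroup of a wreath product, determined by the symmetries of the matrix, and it is $S_{n!}$ if there are none.

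As an application, we classify the cases solvable by radicals, and show that the spectrum and one more number determine a generic potential on a weighted graph.
\end{abstract}

\tableofcontents

\section{Introduction}

{\bf Prescribing the spectrum.} Given a square matrix $A$ and numbers $\lambda_1,\dots,\lambda_n$, the {\it additive inverse eigenvalue problem} asks for a diagonal matrix $D$ such that $A+D$ has these eigenvalues. It goes back at least to Downing and Householder \cite{dh} and has a large numerical literature \cite{cg}. In control theory, it is pole placement by diagonal feedback. For symmetric $A$, it asks for the potential of a discrete Schr\"odinger operator on a weighted graph with a given spectrum.

Friedland proved that over $\C$ the problem is always solvable, with $n!$ solutions for generic data \cite{f72,f77}. Kappeler studied these finite isospectral sets on lattices \cite{kap}. Recently, Cobb, Faust and Kretschmer characterized the matrices whose own spectrum is attained only at $D=0$ \cite{cfk}; see also \cite{sab} for periodic graphs.

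After the number of solutions, the basic invariant of an enumerative problem is its Galois group \cite{harris,sy}. It decides whether there is a formula for the solutions, and how much extra information is needed to tell them apart. It has been studied for pole placement with an unrestricted feedback matrix \cite{bs} and for generic sparse systems \cite{est}. In our problem the matrix $A$ is fixed and may be very special, and only the spectrum varies. As far as we know, the group has not been determined even when $A$ is the adjacency matrix of a path. We determine it for all symmetric $A$ with a connected graph. If the graph is disconnected, the problem splits into connected ones once the eigenvalues are distributed among the components.

\vspace{1ex}

{\bf The Galois group.} Let $A=(a_{ij})$ be a complex symmetric matrix of size $n\geqslant2$. Its diagonal can be absorbed into $D$, so all matrices denoted by $A$, $A'$ or $A^+$ have zero diagonal. We call $A$ {\it connected} if the graph with the edges $\{ij\mid a_{ij}\ne0\}$ is connected. For a {\it potential} $x\in\C^n$, put
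$$H_x=A+\diag x,\qquad F_A(x)=(\tr H_x,\tr H_x^2,\dots,\tr H_x^n).$$
We identify $F_A(x)$ with the spectrum of $H_x$. The leading forms of its components are the power sums, so $F_A:\C^n\to\C^n$ is finite of degree $n!$. Let $G$ be its monodromy group, or equivalently its Galois group.

Two matrices are {\it equivalent} if they are conjugate by a signed permutation matrix. The {\it symmetry group} $\Gamma\subset S_n$ of $A$ consists of the permutations underlying the signed permutation matrices that commute with $A$. For the adjacency matrix of a graph, it is the automorphism group of the graph. Put $N=n!/|\Gamma|$, and let $\Gamma_0\subset\Gamma$ be generated by the commutators of $\Gamma$ and the transpositions contained in $\Gamma$.

\begin{rem}
The group $\Gamma$ permutes the coordinates of $x$ and preserves $F_A$. A general fibre thus consists of $N$ free orbits, and $G$ lies in the group $\Gamma\wr S_N$ of its equivariant permutations. Having chosen a point $\omega_a$ in each orbit, we write $(\gamma_1,\dots,\gamma_N;\pi)$ for the element with $\omega_a\mapsto\omega_{\pi(a)}\gamma_a$. The product $\gamma_1\cdots\gamma_N$ defines a homomorphism
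$$v:\Gamma\wr S_N\to\Gamma/[\Gamma,\Gamma],$$
independent of this choice. The simple connectivity of $\C^n$ restricts its values on $G$, as we shall see in Section \ref{sgroup}.
\end{rem}

Nothing else restricts $G$.

\begin{theor}\label{main}
For every connected complex symmetric matrix $A$,
$$G=\{(\gamma_1,\dots,\gamma_N;\pi)\in\Gamma\wr S_N\mid \gamma_1\cdots\gamma_N\in\Gamma_0\}.$$
The Galois group over the field $\C(\lambda_1,\dots,\lambda_n)$ of the individual eigenvalues is the same.
\end{theor}

\begin{exa}
1) If $A$ has no symmetries, then $G=S_{n!}$.

2) For the path with $n\geqslant4$ vertices and unit weights, $G$ is the Weyl group of type $D_{n!/2}$. For $n=3$ the reversal of the path is a transposition, and $G$ is the Weyl group of type $B_3$.

3) For the cycle with $n\geqslant5$ vertices and unit weights, $\Gamma$ is dihedral, and $G$ has index $2$ or $4$ in $\Gamma\wr S_{(n-1)!/2}$, for odd and even $n$ respectively.
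\end{exa}

The symmetry of the matrix is essential: there are Hermitian matrices without symmetries whose Galois group is imprimitive (Example \ref{cm}). We do not classify the groups of non-symmetric matrices.

\vspace{1ex}

{\bf The structure of the paper.} The main point is that, for suitable critical potentials, the spectrum determines the whole matrix among the critical ones. We state this in Section \ref{scrit}, deduce Theorem \ref{main} in Section \ref{sgroup}, and prove it in Section \ref{sproof} by adding one vertex at a time. Section \ref{snext} discusses what is left open.

\vspace{1ex}

{\bf An application: radicals and uniqueness.}

\begin{cor}\label{rad}
For connected symmetric $A$, the potential can be expressed by radicals in the eigenvalues if and only if $n\leqslant4$ and $|\Gamma|\geqslant n!/4$.
\end{cor}

\begin{cor}\label{uniq}
Let $A$ be connected and symmetric, with $\Gamma\ne S_n$.

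1) The variety of isospectral pairs $\{F_A(x)=F_A(x')\}$ consists of the graphs of the elements of $\Gamma$ and exactly one more irreducible component.

2) Let $h(x)$ be any rational function that is not a function of the spectrum. Then the spectrum and the value of $h$ determine a general potential, up to the elements of $\Gamma$ that preserve $h$.

3) If $A$ has rational entries, then for a density one set of $x\in\Z^n$, the only rational potentials isospectral to $x$ are those in its $\Gamma$-orbit.
\end{cor}

In part 2 one can take the potential at one vertex, or the determinant of $H_x$ with one row and the corresponding column deleted. Thus $n+1$ numbers suffice on every such graph, while the $n$ eigenvalues do not. The classical uniqueness theorems for Jacobi matrices \cite{gs} need no genericity and recover the weights as well, but they use a second spectrum.

\section{Critical hypersurfaces: mirrors and good edges}\label{scrit}

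Throughout, a {\it general} point is one outside a proper Zariski closed subset.

\subsection{Separated spectra}

\begin{lemma}\label{gersh}
There is a constant $c>0$, depending on $A$, with the following properties.

1) For every $x$, the eigenvalues of $H_x$ can be numbered so that $|x_i-\lambda_i|\leqslant c$.

2) Call $\lambda_1,\dots,\lambda_n$ {\rm separated} if their pairwise distances exceed $2c$. Then for each $\sigma\in S_n$ there is exactly one potential $x^\sigma$ with this spectrum and with $|x^\sigma_i-\lambda_{\sigma(i)}|\leqslant c$ for all $i$.
\end{lemma}

\begin{proof}
Take $c>2n\max_i\sum_j|a_{ij}|$. A connected component of the union of the Gershgorin discs contains as many eigenvalues as discs, which gives part 1. For part 2, replace $A$ with $sA$, $0\leqslant s\leqslant1$. The solutions stay in $n!$ disjoint closed polydiscs. So their number in each polydisc, counted with multiplicity, is constant, and it equals $1$ for $s=0$.
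\end{proof}

\subsection{Folds and stresses}
Up to a constant, the Jacobian of $F_A$ is
$$J_A=\det\big((H_x^k)_{ii}\big)_{1\leqslant i\leqslant n,\ 0\leqslant k<n}.$$
Its leading form is the Vandermonde determinant, so $J_A$ is squarefree. Hence, at a general point of each irreducible component $R$ of $\{J_A=0\}$, the finite map $F_A$ is a {\it fold}: in local coordinates it is $(z_1^2,z_2,\dots,z_n)$. We call $R$ a {\it critical hypersurface} of $A$. It is {\it simple} if $H_x$ has distinct eigenvalues for general $x\in R$.

Linear functions on the target of $F_A$ have the form $\tr g(H)$, where $\deg g\leqslant n$ and $g(0)=0$. Putting $p=g'$, we have
$$d\tr g(H_x)=\sum_i p(H_x)_{ii}\,dx_i.$$
So at a fold point there is a nonzero $p$ of degree less than $n$, unique up to scaling, such that $p(H_x)$ has zero diagonal. The corresponding linear function is conormal to the branch hypersurface.

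\begin{defin}
At a fold point $x$ where $H_x$ has distinct eigenvalues, the symmetric matrix $\phi=p(H_x)$ is called the {\it stress}.
\end{defin}

At such a point, every matrix commuting with $H_x$ is a polynomial in $H_x$. Thus, up to scaling, $\phi$ is the only nonzero matrix with zero diagonal that commutes with $H_x$. Commuting matrices of this kind underlie the strong spectral property of \cite{ssp}. The name is borrowed from rigidity theory, where stresses are likewise the conormals of a measurement map \cite{ght}.

\begin{exa}
If a transposition $(ij)$ belongs to $\Gamma$, then the hyperplane $x_i=x_j$ is a critical hypersurface. We call it a {\it mirror} of $A$.
\end{exa}

\subsection{Recognizing a matrix from a critical spectrum}

\begin{defin}
Let $A'$ be a symmetric matrix of the same size as $A$, not necessarily connected. A critical hypersurface $R$ of $A$ is {\it recognizable against} $A'$ if the following holds for general $x\in R$: for every critical point $x'$ of $F_{A'}$ with $F_{A'}(x')=F_A(x)$, the matrices $A'+\diag x'$ and $A+\diag x$ are equivalent. If this is required only for $x'$ lying on a mirror of $A'$, we say that $R$ is recognizable {\it against the mirrors} of $A'$.
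\end{defin}

For $A'=A$, the conclusion means that $x'$ lies in the $\Gamma$-orbit of $x$.

\begin{defin}
A connected matrix $A$ is {\it uniform} if all $a_{ij}^2$ with $i\ne j$ are equal. An edge $ij$ of a non-uniform matrix is {\it good} if $a_{ik}^2\ne a_{jk}^2$ for some $k\ne i,j$. An edge $ij$ of a uniform matrix is {\it good} if $(ij)\notin\Gamma$.
\end{defin}

In both cases, a good edge has $(ij)\notin\Gamma$.

\begin{theor}\label{recog}
Let $A$ be connected.

1) For every good edge $ij$, there is a simple critical hypersurface $R$ that is recognizable against $A$. For every $L$, it has a nonempty open subset on which $|x_i-x_j|<1$ and all other differences of coordinates exceed $L$ in absolute value.

2) Every mirror of $A$ is simple and recognizable against the mirrors of $A$.
\end{theor}

See Section \ref{ssend} for the proof.

\section{From critical hypersurfaces to the Galois group}\label{sgroup}

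Let $\Gamma$ act freely on the right on a set with $N$ orbits. For points $\omega,\omega'$ in different orbits, the {\it swap} $s(\omega,\omega')$ exchanges $\omega\gamma$ with $\omega'\gamma$ for all $\gamma\in\Gamma$ and fixes all other points. Note that $v(s(\omega,\omega'))=1$. The group in the next lemma also appears in the theory of generic projections \cite{lie}.

\begin{lemma}\label{swaps}
If $N\geqslant3$, a transitive group $K$ generated by swaps equals $\ker v$.
\end{lemma}

\begin{proof}
By transitivity, some $N-1$ swaps in $K$ join the orbits into a tree. Choose the points $\omega_a$ so that these swaps have the form $s(\omega_a,\omega_b)$. They generate the group $S_N$ permuting the $\omega_a$. Hence the set
$$\Delta=\{\gamma\mid s(\omega_a,\omega_b\gamma)\in K\}$$
does not depend on $a\ne b$. Conjugating $s(\omega_1,\omega_2\gamma)$ by $s(\omega_2,\omega_3\delta)$ gives $s(\omega_1,\omega_3\delta\gamma)$, so $\Delta$ is a subgroup. Every swap in $K$ preserves $\bigcup_a\omega_a\Delta$, so $\Delta=\Gamma$.

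Thus $K$ contains the elements $(\gamma,\gamma^{-1},1,\dots)$ and $(\delta,1,\delta^{-1},\dots)$, and their commutator $([\gamma,\delta],1,1,\dots)$. Together with $S_N$, these generate $\ker v$.
\end{proof}

\begin{lemma}\label{good}
If $A$ is connected and $\Gamma\ne S_n$, then $N\geqslant3$, and the transpositions along the good edges generate $S_n$.
\end{lemma}

\begin{proof}
If $N=2$, then $n\geqslant3$ and $\Gamma$ is alternating, hence transitive on unordered pairs and triples. So $A$ is uniform, and all products $a_{ij}a_{jk}a_{ki}$ are equal. Then $A$ is equivalent to a matrix with equal off-diagonal entries, and $\Gamma=S_n$, a contradiction.

In the non-uniform case, write $i\approx j$ if $(ij)$ preserves the matrix $(a_{kl}^2)$. In the uniform case, write $i\approx j$ if $(ij)\in\Gamma$. This is an equivalence relation with at least two classes, and the good edges are the edges between different classes. Two classes joined by one edge are joined by all possible edges. As $A$ is connected, the good edges form a connected graph on all $n$ vertices.
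\end{proof}

{\it Proof of Theorem \ref{main}.} Denote the group on the right-hand side by $G^*$. Let $G^0$ be the Galois group over the field of the eigenvalues. It is normal in $G$, and contains the local monodromy around every component of the branch hypersurface other than the locus of multiple eigenvalues. We show that $G\subset G^*\subset G^0$.

\smallskip

{\bf The upper bound.} Since $\C^n$ is simply connected, $G$ is generated by the local monodromies around general points of the components of the branch hypersurface. All critical points over such a point are folds. So the local monodromy is a product of disjoint transpositions, one for each critical point. We collect them according to the $\Gamma$-orbits of the critical points $x$. There are two cases.

-- The stabilizer of $x$ is trivial. The two sheets meeting at $x$ then lie in different orbits, and the orbit of $x$ contributes a swap.

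-- The stabilizer is nontrivial. Then $x$ is a general point of a mirror, and its stabilizer is generated by a transposition $t$, which exchanges the two sheets. The orbit of $x$ contributes an element of the form $(t,1,\dots,1;\mathrm{id})$, for a suitable choice of the $\omega_a$.

Both contributions lie in $G^*$, so $G\subset G^*$.

\smallskip

{\bf The swaps.} Assume $\Gamma\ne S_n$. Over a separated spectrum, identify the fibre with $S_n$ by Lemma \ref{gersh}. Then $\Gamma$ acts by right multiplication. Any two separated ordered spectra are joined by a path of separated spectra: rescale a path of distinct points. Therefore $G$ contains all left multiplications.

Let $ij$ be a good edge, and take a general point $x$ in the open set of Theorem \ref{recog}.1, for large $L$. It does not lie on a mirror, and the critical points in its fibre form the orbit of $x$. So the local monodromy is a single swap, and it lies in $G^0$.

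To identify this swap, note that two eigenvalues of $H_x$ are near $x_i$, while each remaining eigenvalue is near its own $x_k$ and far from all others. Move the first two apart within a bounded disc, avoiding the branch locus, until the spectrum is separated. On the two sheets that met at $x$, each $x_k$ with $k\ne i,j$ stays within distance $c$ of its eigenvalue. These sheets are therefore $\sigma$ and $\sigma\cdot(ij)$ for some $\sigma$.

Conjugating by left multiplications, we get $s(\sigma,\sigma\cdot(ij))\in G^0$ for all $\sigma$ and all good edges. By Lemmas \ref{good} and \ref{swaps}, these swaps generate $\ker v$.

\smallskip

{\bf The mirrors.} Let $t\in\Gamma$ be a transposition. By Theorem \ref{recog}.2, over a general point of the image of its mirror, exactly one orbit of critical points lies on mirrors. The local monodromy is thus a product of $(t,1,\dots,1;\mathrm{id})$ and swaps, and it lies in $G^0$. If $\Gamma\ne S_n$, these elements and $\ker v$ generate $G^*$. If $\Gamma=S_n$, then $N=1$, and the normal closure of $t$ in $G=S_n$ is the whole group. In both cases $G^*\subset G^0$. \hfill$\square$

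\medskip

{\it Proof of Corollary \ref{rad}.} The group $G$ maps onto $S_N$ and contains $[\Gamma,\Gamma]^N$. So it is solvable exactly when $N\leqslant4$ and $\Gamma$ is solvable. For $n\geqslant5$, a subgroup of index at most $4$ in $S_n$ contains the alternating group. \hfill$\square$

\medskip

{\it Proof of Corollary \ref{uniq}.} The map $F_A$ is finite and flat, so the components of its fibre square correspond to the orbits of $G$ on pairs of points of a general fibre. Since $N\geqslant3$, the group $\ker v$ is transitive on pairs of points in different $\Gamma$-orbits. This proves part 1. Denote the last component by $W$.

If $h(x)=h(x')$ on $W$, then $h$ takes equal values at any two points of a general fibre that lie in different orbits. It is then constant on the fibre, contrary to the assumption. This proves part 2. By Lemma \ref{gersh}, the assumption holds for every polynomial $h$ whose leading form is not symmetric, which covers the two examples in the introduction.

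Finally, $W$ is defined over $\Q$, is geometrically irreducible, and has degree $n!-|\Gamma|>1$ over the $x$-space. So the image of $W(\Q)$ is a thin set. A thin set contains $O(T^{n-1/2}\log T)$ integer points of size at most $T$ \cite[Section 3.4]{serre}. This proves part 3. \hfill$\square$

\section{Recognizability of critical hypersurfaces: the proofs}\label{sproof}

\subsection{The plan}
We build the graph one vertex at a time, keeping it connected, and give each new vertex a very large potential. This perturbs the previous problem slightly, and displaces its branch hypersurface. We then proceed as follows.

1) Express the first two orders of the displacement through the stress and the weights of the new edges.

2) Show that these two orders determine the new weights, provided that there are enough stresses, and that there are again enough stresses afterwards.

3) Treat three minimal matrices by hand.

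An induction of this shape, from minimal configurations by one small perturbation at a time, is used for the irreducibility of symmetric sparse curves in \cite[Section 6]{el}.

\subsection{Adding a vertex}
Let $A$ have size $m\geqslant2$, and put
$$A^+=\begin{pmatrix}A&u\\u^T&0\end{pmatrix}.$$
We write potentials for $A^+$ as $(y,z)\in\C^m\times\C$, and put $H=A+\diag y$.

\begin{lemma}\label{chart}
For bounded $y$ and large $z$, the matrix $A^++\diag(y,z)$ has one large eigenvalue $\Lambda$, and $(y,\e)$ with $\e=1/\Lambda$ are coordinates. The other eigenvalues are those of
$$H_u^\e=H-(\Lambda-H)^{-1}uu^T=H-\e\,uu^T-\e^2Huu^T+O(\e^3).$$
\end{lemma}

\begin{proof}
With $r(t)=u^T(t-H)^{-1}u$, the characteristic polynomial is $\det(t-H)\,(t-z-r(t))$. So $z=\Lambda-r(\Lambda)$, which is invertible for large $\Lambda$. By the resolvent identity, the quotient of the characteristic polynomial by $t-\Lambda$ is
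$$\det(t-H)\big(1+u^T(t-H)^{-1}(\Lambda-H)^{-1}u\big)=\det(t-H_u^\e).\qedhere$$
\end{proof}

In these coordinates, $F_{A^+}$ becomes $(y,\e)\mapsto(F_u^\e(y),\e)$, where $F_u^\e(y)$ is the spectrum of $H_u^\e$. This map is holomorphic at $\e=0$, and $F_u^0=F_A$.

From now on, $A$ is connected, $u\ne0$, and $R$ is a simple critical hypersurface of $A$. Let $y_0\in R$ be a fold point with distinct eigenvalues. The above map is then a fold at $(y_0,0)$, with critical locus transversal to $\e=0$. The part of this locus with $\e\ne0$ lies in one simple critical hypersurface $R^+$ of $A^+$. The points $y_0$ form a connected set, so $R^+$ does not depend on $y_0$. We call $R^+$ the {\it continuation} of $R$.

We run the induction in two modes.

-- In the {\it plain mode}, $\iota$ denotes the identity matrix.

-- In the {\it mirror mode}, $R$ is the mirror $y_1=y_2$, and $(12)$ is a symmetry of $A^+$, realized by a signed permutation matrix $\iota$. We keep this letter for its restriction to $\C^m$, so $\iota u=\pm u$. The continuation $R^+$ is the mirror $y_1=y_2$ of $A^+$.

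A matrix is {\it invariant} if it commutes with $\iota$.

\begin{defin}
The hypersurface $R$ is {\it spanning} if every invariant symmetric matrix $M$ with $\tr(M\phi)=0$ for all stresses $\phi$ of $R$ is diagonal.
\end{defin}

The stress depends rationally on the point, so it suffices to test $M$ on any nonempty open subset of $R$.

\begin{lemma}\label{test}
Let $R$ be spanning, and let $C$ be an invariant diagonal matrix of rank at most $2$ with $\tr(\phi HC)=0$ along $R$. Then $C=0$, except possibly in the plain mode for $m=2$. In that case $\tr C=0$.
\end{lemma}

\begin{proof}
As $\phi$ is symmetric with zero diagonal, $2\tr(\phi HC)=\tr(\phi(AC+CA))$. The matrix $AC+CA$ is invariant and symmetric, with zero diagonal, so it vanishes. Thus the diagonal entries of $C$ satisfy $c_i=-c_j$ on every edge. By connectivity, they are all zero or all nonzero, and the latter forces $m=2$. In the mirror mode we also have $c_1=c_2$.
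\end{proof}

\begin{prop}[Inductive spanning]\label{span}
If $R$ is spanning, then so is $R^+$, except possibly in the plain mode for $m=2$ and $u_1^2=u_2^2$.
\end{prop}

\begin{proof}
Write a stress of $R^+$, and an invariant symmetric matrix with zero diagonal orthogonal to all such stresses, as
$$\begin{pmatrix}\psi&\eta\\\eta^T&0\end{pmatrix},\qquad M=\begin{pmatrix}M_0&\mu\\\mu^T&0\end{pmatrix}.$$
The stress commutes with $A^++\diag(y,z)$, which gives
$$\eta=-(z-H)^{-1}\psi u,\qquad[\psi,H]=u\eta^T-\eta u^T.$$
Normalize $\|\psi\|=1$, and let $(y,\e)$ tend to $(y_0,0)$ in $R^+$. Then $\eta\to0$. Along a subsequence, $\psi$ tends to a nonzero matrix with zero diagonal that commutes with $H_{y_0}$, that is, to the stress $\phi$ at $y_0$. Passing to the limit in $\tr(M_0\psi)+2\mu^T\eta=0$ gives
\begin{equation}\label{block}
\tr(M_0\phi)=0.
\end{equation}
This holds for all $y_0$, so $M_0=0$. The relation becomes
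$$0=\mu^T(z-H)^{-1}\psi u=z^{-1}\mu^T\psi u+z^{-2}\mu^TH\psi u+O(z^{-3}).$$

Put $C=\mu u^T+u\mu^T$. It is invariant, since $\iota$ multiplies $\mu$ and $u$ by the same sign. Multiplying the relation by $z$ and passing to the limit gives $\tr(C\phi)=0$. So $C$ is diagonal, and $2\mu^T\psi u=\tr(C\psi)$ vanishes identically. Multiplying by $z^2$, we now get $\mu^TH\phi u=0$ on $R$. As $H\phi$ is symmetric, this means $\tr(\phi HC)=0$.

Apply Lemma \ref{test}. If $C=0$, then $\mu=0$, because $u\ne0$. In the remaining case, $\mu_1u_2+\mu_2u_1=\mu_1u_1+\mu_2u_2=0$, so $\mu=0$ unless $u_1^2=u_2^2$.
\end{proof}

\subsection{Recovering the new edges}

\begin{lemma}\label{fold}
Let $f^\e$ and $\tilde f^\e$ be holomorphic deformations of the same fold germ $f$, having the same branch hypersurface for each $\e$. Suppose that $f^\e-\tilde f^\e=\e^k\xi+O(\e^{k+1})$ with $k\geqslant1$. Then, at each critical point $y$ of $f$, the vector $\xi(y)$ is tangent to the branch hypersurface of $f$.
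\end{lemma}

\begin{proof}
Let $b_\e$ be a reduced equation of the common branch hypersurface, holomorphic in $\e$. The two Jacobians agree modulo $\e^k$. So $f^\e$ and $\tilde f^\e$ have critical points $y_\e$ and $\tilde y_\e$ that tend to $y$ and differ by $O(\e^k)$. The function $b_\e\circ\tilde f^\e$ vanishes at $\tilde y_\e$ together with its differential. Hence its value at $y_\e$ is $O(\e^{2k})$, and
$$0=b_\e(f^\e(y_\e))=\e^k\,db_0(\xi(y))+O(\e^{k+1}).\qedhere$$
\end{proof}

In the next two statements, the words in square brackets are read in the mirror mode only. Let $A'$ be a symmetric matrix of size $m+1$. Consider the variety of pairs $(x,x')$ with the same spectrum, where $x\in R^+$ and $x'$ is a critical point of $F_{A'}$ [lying on a mirror]. To prove recognizability, it suffices to show that the two matrices are equivalent along each irreducible component $Z$ of this variety that dominates $R^+$.

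\begin{lemma}\label{compare}
Assume that $R$ is recognizable against [the mirrors of] all principal $m\times m$ submatrices of $A'$. Fix $Z$ and a general point $y_0\in R$. After replacing $A'$ with an equivalent matrix and transforming $Z$ accordingly, we have
$$A'=\begin{pmatrix}A&u'\\u'^T&0\end{pmatrix},$$
and the following holds for $C=uu^T-u'u'^T$.

1) The matrix $C$ is invariant, and $\tr(\phi C)=0$ along $R$.

2) If $C$ is diagonal, then $\tr(\phi HC)=0$ along $R$.

3) If $u'=\pm Su$ for a permutation matrix $S$ commuting with $H_{y_0}$, then the two matrices are equivalent along $Z$.
\end{lemma}

\begin{proof}
The variety $Z$ is finite over $R^+$, so it maps onto $R^+$. Take a sequence $(x,x')$ in $Z$ such that $x$ tends to $(y_0,0)$ in the coordinates $(y,\e)$. Exactly one eigenvalue is unbounded. By Lemma \ref{gersh}, after passing to a subsequence and renumbering, the last coordinate of $x'$ tends to infinity and the others converge to a point $y_0'$.

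By Lemma \ref{chart}, $y_0'$ is a critical point for the upper left block of $A'$, with the same spectrum as $y_0$. In the mirror mode, $x'$ lies on one fixed mirror of $A'$. Its two equal coordinates are among the bounded ones, so $y_0'$ lies on a mirror of this block. By assumption, we can conjugate $A'$ so that the block equals $A$ and $y_0'=y_0$.

In the mirror mode, $y_1=y_2$ is the only coincidence among the coordinates of $y_0$. So $(12)$ is a symmetry of $A'$. A diagonal sign matrix commuting with the connected matrix $A$ is scalar, so this symmetry restricts to $\pm\iota$. Hence $\iota u'=\pm u'$, and $C$ is invariant.

Near $(y_0,0)$, the maps $(F_u^\e,\e)$ and $(F_{u'}^\e,\e)$ are folds. Their branch hypersurfaces are smooth, connected and $m$-dimensional. Near a sufficiently late term of our sequence, the $m$-dimensional variety $Z$ maps with finite fibres into their intersection. Therefore they coincide.

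Now $H_u^\e-H_{u'}^\e=-\e C+O(\e^2)$. Apply Lemma \ref{fold} with $k=1$, and pair $\xi$ with the conormal $\tr g$, where $g'(H)=\phi$. This gives $\tr(\phi C)=0$ near $y_0$, and proves part 1.

If $C=\diag(c)$, replace $F_{u'}^\e(y)$ with $F_{u'}^\e(y-\e c)$, which has the same branch hypersurface. By Lemma \ref{chart},
$$H_u^\e(y)-H_{u'}^\e(y-\e c)=-\e^2HC+O(\e^3).$$
Lemma \ref{fold} with $k=2$ proves part 2.

In part 3, one more conjugation makes $A'=A^+$ and keeps $y_0'=y_0$. A fold is injective on its critical locus. So $x'=x$ on a nonempty open subset of $Z$, and hence on all of $Z$.
\end{proof}

\begin{prop}[Inductive recognizability]\label{step}
Assume that $R$ is spanning, and recognizable against [the mirrors of] all principal $m\times m$ submatrices of $A'$. Then $R^+$ is recognizable against [the mirrors of] $A'$.
\end{prop}

\begin{proof}
By parts 1 and 2 of Lemma \ref{compare}, the matrix $C$ is diagonal and satisfies the assumptions of Lemma \ref{test}. If $C=0$, then $u'=\pm u$, and part 3 applies.

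Otherwise $m=2$, $u_1u_2=u_1'u_2'$ and $u_1^2+u_2^2=u_1'^2+u_2'^2$. Then $(u_1\pm u_2)^2=(u_1'\pm u_2')^2$, so $u'=\pm(u_1,u_2)$ or $u'=\pm(u_2,u_1)$. For $m=2$ the critical locus is $y_1=y_2$, so the transposition matrix commutes with $H_{y_0}$. Part 3 applies again.
\end{proof}

\subsection{Minimal matrices}

\begin{exa}\label{edge}{\bf (The edge)}
Let $m=2$ and $a_{12}=a\ne0$. The critical hypersurface is $y_1=y_2$, the eigenvalues on it are $y_1\pm a$, and the stress is $A$. So it is simple, and spanning in both modes. The spectrum determines $y_1$ and $a^2$, so it is recognizable against every $A'$.
\end{exa}

\begin{exa}\label{three}{\bf (The isosceles triangle)}
A $3\times3$ matrix with a mirror is equivalent to one with $a_{12}=a$ and $a_{13}=a_{23}=b$, the mirror being $y_1=y_2$. On the mirror, one eigenvalue is $\lambda_1=y_1-a$, and the other two are the roots of $(t-y_1-a)(t-y_3)=2b^2$. Hence
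\begin{equation}\label{quadric}
(\lambda_2-\lambda_1-2a)(\lambda_3-\lambda_1-2a)=-2b^2.
\end{equation}
Let $b\ne0$; we allow $a=0$. Then the mirror is simple, and its stress is
\begin{equation}\label{stress3}
\phi_{12}=y_1-y_3+a,\qquad\phi_{13}=\phi_{23}=b.
\end{equation}
So it is spanning in the mirror mode.

The quadric \eqref{quadric} is irreducible, and the spectra on the mirror fill it. Its quadratic part determines which eigenvalue is $\lambda_1$, and its lower terms determine $a$ and $b^2$. Then $\lambda_1$ and the trace determine $y$. So the mirror is recognizable against the mirrors of every $A'$.
\end{exa}

\begin{exa}\label{four}{\bf (The uniform tetrahedron)}
Let $A^+$ be the $4\times4$ matrix with $a_{24}=-1$ and all other off-diagonal entries equal to $1$. Thus $A$ is the triangle with unit weights, and $u=(1,-1,1)$. The mirror $R=\{y_1=y_2\}$ of $A$ is the continuation of the edge. By Proposition \ref{step} in the plain mode, it is recognizable against every matrix. It is not spanning in this mode, so we check directly that

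-- $R^+$ is recognizable against every $A'$ with off-diagonal entries $\pm1$;

-- $R^+$ is spanning in the plain mode.

For the first claim, Lemma \ref{compare}.1 and \eqref{stress3} give $C_{12}=0$, that is, $u_1'u_2'=-1$. As the entries of $u'$ are $\pm1$, we have $u'=\pm u$ or $u'=\pm Su$ with $S=(12)$. Lemma \ref{compare}.3 applies.

For the second claim, we compute the Jacobian. With $\tau=(1,-1,1,-1)$, the diagonal entries of the square and the cube of $A^++\diag x$ are
$$x_i^2+3\qquad\text{and}\qquad x_i^3+5x_i+(x_1+\dots+x_4)+2\tau_i.$$
So $J_{A^+}=\det(1,x_i,x_i^2,x_i^3+2\tau_i)$, which up to sign is $(x_1-x_3)(x_2-x_4)J_0$, where
$$J_0=(x_1-x_2)(x_1-x_4)(x_3-x_2)(x_3-x_4)-4(x_1+x_3-x_2-x_4).$$
The polynomial $J_0$ is irreducible: apply Eisenstein's criterion at $x_1-x_2$ to its homogenization, regarded as a cubic in the homogenizing variable. The hypersurface $R^+$ is neither $x_1=x_3$ nor $x_2=x_4$, so $R^+=\{J_0=0\}$.

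Let a symmetric matrix $M$ with zero diagonal be orthogonal to the stresses of $R^+$. The derivation of \eqref{block} did not use spanning, so \eqref{block} and \eqref{stress3} give
$$M_{12}=0,\qquad M_{13}+M_{23}=0.$$
The symmetries $(13)$ and $(24)$ preserve $R^+$, hence the space of all such $M$. Therefore $M_{23}=M_{14}=M_{34}=0$, and then $M_{13}=0$. Finally, $R^+$ is also the continuation of the mirror $x_1=x_2$ of the triangle $\{1,2,4\}$, whose stress has $\phi_{24}\ne0$. So $M_{24}=0$ as well.
\end{exa}

\subsection{Proof of Theorem \ref{recog}}\label{ssend}
Any connected set of vertices can be enlarged to the whole graph one vertex at a time, staying connected. We enlarge the following initial sets in this way.

\smallskip

{\it Part 1, non-uniform case.} Number the vertices so that the good edge is $12$ and $a_{13}^2\ne a_{23}^2$. Start with Example \ref{edge}, and add the vertex $3$ first. Propositions \ref{span} and \ref{step}, in the plain mode, show that each successive continuation is spanning and recognizable against every matrix of its size.

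\smallskip

{\it Part 1, uniform case.} Rescale so that $a_{ij}=\pm1$, and let $12$ be the good edge. Such a matrix is determined, up to conjugation by a diagonal sign matrix, by the signs $a_{ij}a_{jk}a_{ki}$ of its triangles. Since $(12)\notin\Gamma$, there are vertices $3,4$ such that the triangles $134$ and $234$ have opposite signs. The product of the signs of the four triangles on $\{1,2,3,4\}$ is $1$, so $123$ and $124$ also have opposite signs.

Exchanging $1$ with $2$, and $3$ with $4$, if necessary, we may assume that $134$ and $123$ are positive. After a change of signs making $a_{12}=a_{13}=a_{14}=1$, these four vertices form the matrix of Example \ref{four}. Starting from it, Propositions \ref{span} and \ref{step} show that each successive continuation is spanning and recognizable against all matrices of its size with off-diagonal entries $\pm1$. In particular, the last one is recognizable against $A$.

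In both cases, $R$ is obtained from $\{x_1=x_2\}$ by successive continuations. At each step we may take the new coordinate arbitrarily large while moving the old ones arbitrarily little. This gives the required open subset of $R$.

\smallskip

{\it Part 2.} Let $(12)\in\Gamma$. If $a_{12}\ne0$, start with Example \ref{edge}. Otherwise the vertex $1$ has a neighbour $3$, which is also a neighbour of $2$, and we start with Example \ref{three}. The transposition $(12)$ is a symmetry of every principal submatrix containing $1$ and $2$. So Propositions \ref{span} and \ref{step} apply at each step in the mirror mode. \hfill$\square$

\section{Discussion: what next?}\label{snext}

{\bf Non-symmetric matrices.} In an irreducible family of coverings of constant degree, the monodromy group of a general member contains that of every member. So Theorem \ref{main} gives the group $S_{n!}$ for a general square matrix as well. For special matrices, the answer no longer depends on the symmetries alone.

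\begin{exa}\label{cm}
Take distinct real numbers $q_1,\dots,q_{n-1}$, with $n\geqslant4$. Let $L$ be the Calogero--Moser matrix with diagonal $y$ and off-diagonal entries $\sqrt{-1}/(q_j-q_k)$, and let $\chi$ be its characteristic polynomial. Writing $\mathbf1$ for the column of ones, we have the well-known relation (see e.g. \cite{wil})
$$[\diag q,L]=\sqrt{-1}\,(\mathbf1\mathbf1^T-I).$$
It implies $\mathbf1^T(t-L)^{-1}\mathbf1=\chi'(t)/\chi(t)$. Border $L$ with a row and a column of ones and the corner entry $z$. The off-diagonal part of the resulting matrix is Hermitian, and its characteristic polynomial is $(t-z)\chi-\chi'$.

The spectral map thus factors through $(y,z)\mapsto(\chi,z)$, which has degree $(n-1)!$. So its Galois group is imprimitive. Yet for general $q$, no nontrivial permutation preserves even the absolute values of the off-diagonal entries.
\end{exa}

\begin{prb}
Determine the Galois group for all connected Hermitian matrices. Do all exceptions to the analogue of Theorem \ref{main} come from Cauchy-like blocks such as $L$?
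\end{prb}

{\bf The multiplicative problem.} One can also prescribe the spectrum of $DA$, where $A$ is now an arbitrary symmetric matrix with nonzero principal minors. This problem again has $n!$ solutions \cite{f77}. The leading forms of its spectral map are no longer symmetric polynomials, so Lemma \ref{gersh} needs a substitute.

\begin{prb}
Find the Galois group of the multiplicative inverse eigenvalue problem for every such matrix.
\end{prb}

\end{document}
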